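\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,esint,cite}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pp}{\mathsf{q}}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\begin{document}
\title{Final states of a chemotaxis system with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chemotaxis system - infinite time blowup - prescribed concentration - critical mass}
\subjclass{35B40 - 35B44 - 35M33 - 35Q92}

\begin{abstract}
The possible large time limits of the cell density are studied for a chemotaxis system with indirect signal production in a bounded planar domain. Such a limit is either a stationary density or a finite sum of Dirac masses, with weights at least $8\pi D$ in the interior and $4\pi D$ on the boundary. Conversely, every such sum in which some weight exceeds its threshold is attained, with exactly the prescribed points and weights. When all weights equal their thresholds, the answer depends on the curvature of the boundary. All limits are thereby determined when the mass is not a multiple of $4\pi D$, and for every mass when the boundary has positive curvature. In particular, unbounded solutions with mass $M$ exist if and only if $M\ge 4\pi D$, and radially symmetric ones in a disc if and only if $M>8\pi D$.
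\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Mountain pine beetles aggregate in response to a pheromone which attracts the flying insects but is secreted only by those that have settled \cite{STP}. If $u$ and $v$ are the densities of these two populations and $w$ is the concentration of the pheromone, a basic model is
\begin{subequations}\label{sys}
\begin{align}
\partial_t u &= \dv(\nabla u-u\nabla w) &&\text{in } (0,\infty)\times\Omega,\\
\nu\varepsilon\,\partial_t v &= u-v &&\text{in } (0,\infty)\times\Omega,\\
\nu\,\partial_t w &= D\Delta w-\delta w+v &&\text{in } (0,\infty)\times\Omega,\\
\nabla u\cdot\mathbf n&=\nabla w\cdot\mathbf n=0 &&\text{on } (0,\infty)\times\partial\Omega.
\end{align}
\end{subequations}
Here $\Omega\subset\R^2$ is a smooth bounded domain and $\nu,\varepsilon,D,\delta>0$. By a solution we mean the global solution provided by \cite[Theorem~1.1]{La} for non-negative data $(u^{in},v^{in},w^{in})\in W_3^s\times W_3^1\times W_3^2$, $s\in(5/3,2)$, with $u^{in}$ and $w^{in}$ satisfying the boundary condition. Its mass $M=\|u(t)\|_1>0$ is constant, and it is called bounded if $u\in L_\infty((0,\infty)\times\Omega)$.

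Tao \& Winkler \cite{TW} discovered a mass threshold for infinite time blowup of radially symmetric solutions to a variant of \eqref{sys} with an elliptic equation for $w$. For \eqref{sys} itself, Lauren\c cot \cite[Theorems~1.2 \& 1.3]{La} proved that all solutions are bounded if $M<4\pi D$, and that unbounded solutions exist if $M\in(4\pi D,\infty)\setminus4\pi D\mathbb N$. For radially symmetric solutions in a disc, his two ranges are $M<8\pi D$ and $M>8\pi D$. For the elliptic variant, Li \& Li \cite{LL} recently obtained unbounded solutions for every $M>4\pi D$, and they also studied the critical mass on spheres. The unbounded solutions found in \cite{La,LL} in planar domains come from an argument by contradiction, which does not tell where or how much mass concentrates.

Information of this kind is available under radial symmetry. Mao \& Li \cite{ML} found solutions to the elliptic variant with $M\ge32\pi D$ whose entire mass gathers at the origin. Soga \cite{So} showed that an unbounded radially symmetric solution to \eqref{sys} converges, along a sequence of times, to the sum of an integrable function and a Dirac mass of weight at least $8\pi D$, and he asked whether this weight can exceed $8\pi D$. For the parabolic-elliptic Keller--Segel system, the weights of the Dirac masses formed in infinite time are known to be quantized \cite{SS}.

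The purpose of this paper is to find out, without any symmetry assumption, which limits occur. A measure $u_\infty$ on $\bar\Omega$ is called a \emph{final state} if there is a solution such that $u(t)\to u_\infty$ weakly-$*$ in $C(\bar\Omega)'$ as $t\to\infty$. Set $M_*(x):=8\pi D$ for $x\in\Omega$ and $M_*(x):=4\pi D$ for $x\in\partial\Omega$. We say that $u_\infty$ is \emph{admissible} if
\begin{equation}\label{adm}
u_\infty=\sum_{j\in S}M_j\delta_{x_j},\qquad M_j\ge M_*(x_j),
\end{equation}
where $S$ is finite and non-empty and the points $x_j\in\bar\Omega$ are distinct. The atom $j$ is \emph{critical} if $M_j=M_*(x_j)$ and \emph{supercritical} otherwise, and $u_\infty$ is \emph{critical} if all its atoms are. The curvature of $\partial\Omega$, positive for a disc, is denoted by $\kappa$. We begin with a necessary condition.

\begin{theorem}\label{T1}
A final state is either the first component of a stationary solution to \eqref{sys} or an admissible measure.
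\end{theorem}

Our main result is the converse.

\begin{theorem}\label{T2}
Let $u_\infty$ be an admissible measure such that either
\begin{itemize}
\item[(a)] at least one atom is supercritical, or
\item[(b)] $u_\infty$ is critical, $\kappa\ge0$ at all its boundary atoms, and $\kappa>0$ at one of them at least.
\end{itemize}
Then $u_\infty$ is a final state. Moreover, given $\alpha>0$, the solution can be chosen so that, for small $r>0$, the maximum $\mathsf m_j(t)$ of $(u+v)(t)$ on $\bar\Omega\cap \bar B_r(x_j)$ satisfies
\begin{align*}
&\lim_{t\to\infty}\frac{\ln\mathsf m_j(t)}{t}=\frac{2a_j}{\nu\varepsilon}&&\text{if $j$ is supercritical},\\
&t^{2-\alpha}\le\mathsf m_j(t)\le t^{2+\alpha}\ \text{ for large } t&&\text{if $j$ is critical},
\end{align*}
where $a_j>0$ depends only on $M_j/M_*(x_j)$.
\end{theorem}

Thus the weights are not quantized, the points need not satisfy any balancing condition, and one solution may grow exponentially at some points and algebraically at others. An assumption such as (b) is needed for critical measures, as the next result shows.

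\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] A critical measure is not a final state if it has no boundary atom, or if $\kappa<0$ at all its boundary atoms.
\item[(b)] If $\Omega$ is a disc, every radially symmetric solution with $M=8\pi D$ is bounded.
\end{itemize}
\end{theorem}

Since the mass of a critical measure belongs to $4\pi D\mathbb N$, these three theorems give the following classification.

\begin{corollary}\label{C4}
Apart from stationary densities, the final states with mass $M$ are exactly
\begin{itemize}
\item[(a)] the admissible measures with mass $M$, if $M\notin4\pi D\mathbb N$;
\item[(b)] the admissible measures with mass $M$ which are not of the form $8\pi D\sum\delta_{x_j}$ with all $x_j\in\Omega$, if $M$ is arbitrary and $\kappa>0$ on $\partial\Omega$.
\end{itemize}
\end{corollary}

Every smooth bounded domain has a boundary point $x_1$ with $\kappa(x_1)>0$. Applying Theorem~\ref{T2} to $M\delta_{x_1}$ and using Theorem~\ref{T3}~(b), we settle all the masses left open in \cite{La}.

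\begin{corollary}\label{C5}
All solutions with mass $M$ are bounded if and only if $M<4\pi D$. In a disc, all radially symmetric solutions with mass $M$ are bounded if and only if $M\le8\pi D$.
\end{corollary}

Two questions are not answered here. We do not prove that every solution has a final state. Nor do we treat the critical measures for which $\kappa$ vanishes or changes sign on the boundary atoms, beyond Theorem~\ref{T2}~(b).

The proofs rest on the observation that, at small scales, $u$ is nearly proportional to $e^w$, so that \eqref{sys} reduces to an ordinary differential equation for $v$ in $L_1(\R^2)$. Theorem~\ref{T1} is proved in Section~\ref{s2} by applying symmetrization \cite{Ta,DN} to this equation. In Section~\ref{s3} we construct self-similar solutions to it for every mass $M\ge8\pi D$, and we prove their stability under non-radial perturbations by maximum principles. In Section~\ref{s4} several such profiles are glued together and the mass they exchange is estimated. The use of discrete renormalization and of a degree argument for finitely many parameters goes back to \cite{BK,Me}; see \cite{BDPM} for a different gluing method, applied to finite time blowup in the Keller--Segel system. Theorem~\ref{T3} is proved in Section~\ref{s5} by a time-dependent counterpart of the expansions known for mean field equations \cite{ChLin}.

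\section{Structure of final states}\label{s2}

\subsection{Notation and basic estimates}

Replacing $(t,x,u,v)$ by $(t/\nu\varepsilon,x/\sqrt{\nu\varepsilon},\nu\varepsilon u/D,\nu\varepsilon v/D)$ divides masses by $D$ and leads to a system of the same form with $D=\nu\varepsilon=1$. We assume this from now on. Then
\begin{equation}\label{duh}
v(t)=e^{s-t}v(s)+\int_s^te^{s'-t}u(s')\dd s',\qquad 0\le s\le t .
\end{equation}
Solutions depend continuously on their data in $W_3^1$, locally uniformly in time \cite{Am}. Set
\[
\mathcal E_0:=\int_\Omega(u\ln u-uw)+\frac12\|\nabla w\|_2^2+\frac\delta2\|w\|_2^2,\qquad
\cD:=\int_\Omega u|\nabla(\ln u-w)|^2+\|\partial_tw\|_{W_2^1}^2 .
\]
The Liapunov functional of \cite[Lemma~3.2]{La} gives
\begin{equation}\label{lia}
\int_0^t\cD\le C\Big(\mathcal E_0(0)+\frac\nu2\|\partial_tw(0)\|_2^2-\mathcal E_0(t)\Big).
\end{equation}
The function $\phi:=w+\partial_tw$ is a mild solution to the Neumann problem for $\nu\partial_t\phi=\Delta\phi-\delta\phi+u$. The $L_1$-$L_3$ estimate for the heat semigroup bounds $\|\phi\|_3$, whence
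\begin{equation}\label{w3}
\|w(t)\|_3+\|\partial_tw(t)\|_3\le C\big(M+\|w^{in}\|_3+\|\partial_tw(0)\|_3\big),\qquad t\ge0 .
\end{equation}
Also, $\partial_tw\ge-w$ if $\partial_tw(0)=0$.

A \emph{chart} at $x_0\in\bar\Omega$ is a disc $B_{4R}=B_{4R}(0)$, with $R\le1/8$ small, used as follows. If $x_0\in\Omega$, we translate $x_0$ to $0$ and set $J:=1$, $\omega:=1$, and $\kappa(x_0):=0$. If $x_0\in\partial\Omega$, we take a conformal map $\Psi$ from the upper half of $B_{4R}$ onto a neighbourhood of $x_0$ in $\Omega$ which is smooth up to the boundary, maps the diameter into $\partial\Omega$, and satisfies $\Psi(0)=x_0$ and $|\Psi'(0)|=1$. Functions are composed with $\Psi$ and extended evenly to $B_{4R}$. We set $J:=|\Psi'|^2$, also extended evenly, and $\omega:=2$. In both cases $J$ is Lipschitz continuous, $\partial_2\ln J(0,0+)=-2\kappa(x_0)$, and
\[
J\partial_tu=\dv(\nabla u-u\nabla w),\qquad-\Delta w=J(v-\delta w-\nu\partial_tw)\quad\text{in }B_{4R}.
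\]
Masses computed in the chart with the measure $J\dd x$ are $\omega$ times the true ones, and $\omega M_*(x_0)=8\pi$.

Let $0\le\chi\le1$ be a smooth radial function, equal to $1$ in $B_R$ and supported in $B_{2R}$. For $f\in L_1(\R^2)$ we put
\[
\Gamma[f](y):=\frac1{2\pi}\int_{\R^2}\ln\frac{1+|z|}{|y-z|}\,f(z)\dd z,\qquad\text{so that}\quad\|\nabla\Gamma[f]\|_\infty^2\le C\|f\|_1\|f\|_\infty .
\]
In a chart,
\begin{equation}\label{H}
w=\Gamma[\chi Jv]+H,\qquad\Delta H=J\big(\delta w+\nu\partial_tw-(1-\chi)v\big).
\end{equation}
By \eqref{w3} and elliptic regularity, $H(t)$ is bounded in $C^{1,1/3}(B_{R/2})$. It is bounded in $C^{1,1/3}(B_{3R})$ if $v(t)$ is bounded in $L_3(B_{4R}\setminus B_R)$.

We also use the local estimates for parabolic equations in divergence form \cite[Chapter~VI]{Li}. If $|\nabla w|\le B/\rho$ in $(t-\rho^2,t)\times B_\rho(x)$, then
\begin{equation}\label{mos}
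u(t,x)\le\frac{C(B)}{\rho^2}\sup_{t-\rho^2<s<t}\int_{B_\rho(x)}u(s),
\end{equation}
and a H\"older norm of $\rho^2u(t,x+\rho\,\cdot)$ in $B_{1/2}$ is bounded in terms of $B$ and $M$. Finally, given a scale $\la>0$ and a centre $\xi$, we define on $\R^2$
\begin{equation}\label{UV}
U(t,y):=\la^2(\chi Ju)(t,\xi+\la y),\qquad V(t,y):=\la^2(\chi Jv)(t,\xi+\la y).
\end{equation}

\subsection{Local boundedness}

\begin{lemma}\label{L21}
Let $t_n\to\infty$, $\la_n\to0$, and $|\xi_n|\le R/4$. Let $(U_n,V_n)(t)$ be given by \eqref{UV} at time $t_n+t$ with parameters $(\la_n,\xi_n)$. Assume that, for each $L>0$, $V_n\le4e^{-t}$ in $[-L,0]\times B_L$ for large $n$. Then a subsequence converges weakly-$*$ in $L_{\infty,loc}((-\infty,0]\times\R^2)$ to a solution of
\[
\partial_tV=U-V,\qquad U(t)=c(t)e^{\Gamma[V(t)]}\ \text{ for a.e. }t,\qquad c(t)\ge0,
\]
and $V_n(0)-e^{-L}V_n(-L)\to\int_{-L}^0e^tU(t)\dd t$ locally uniformly in $(L,y)\in[0,\infty)\times\R^2$.
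\end{lemma}

\begin{proof}
By \eqref{H}, $\nabla_yw=\nabla\Gamma[V_n]+O(\la_n)$ is locally bounded. Hence $U_n$ is locally bounded and locally equicontinuous in $y$, and $\partial_tV_n$ is locally bounded. With \eqref{duh} this gives the stated convergences, as well as the locally uniform convergence of $\nabla_yw$ to $\nabla W$, where $W:=\Gamma[V]$. In the equation for $U_n$ the time derivative has the factor $\la_n^2$. So, for a.e. $t$, the function $z:=Ue^{-W}\ge0$ solves $\dv(e^W\nabla z)=0$ in $\R^2$.

If $V(t)=0$, then $z$ is constant by Liouville's theorem. Otherwise $V(t)\in L_1\cap L_\infty$ implies $W/\ln|y|\to-\|V(t)\|_1/2\pi$, so that $e^W\to0$ at infinity. Unless $z\equiv0$, it is positive, and testing with $\zeta^2/z$ gives $\int\zeta^2e^W|\nabla\ln z|^2\le4\int|\nabla\zeta|^2e^W$. Taking $\zeta=\chi(\cdot/L)$ and $L\to\infty$ shows again that $z$ is constant.
\end{proof}

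\begin{lemma}\label{L22}
If $\limsup_{t\to\infty}\int_{\Omega\cap B_r(x_0)}u(t)<M_*(x_0)$ for some $r>0$, then $u$ and $v$ are bounded near $x_0$, uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
Choose a chart and numbers $4\pi<m'<m<8\pi$ such that $\chi Ju$ and $\chi Jv$ have mass at most $m'$ for large $t$. By \eqref{H} and \eqref{mos}, it suffices to bound $(R/4-|x|)^2Jv$ in $(0,\infty)\times B_{R/4}$. If this function is unbounded, there are points $(t_n,\xi_n)$, with $t_n\to\infty$, at which it tends to infinity and attains its maximum over $[0,t_n]\times B_{R/4}$. With $\la_n^{-2}:=(Jv)(t_n,\xi_n)$, we have $V_n(0,0)=1$, and $V_n\le4$ in $[-L,0]\times B_L$ for large $n$. The limit in Lemma~\ref{L21} is therefore non-zero, its masses do not exceed $m'$, and $V(t)=\int_{-\infty}^te^{s-t}U(s)\dd s\le4$.

Let $f^*$ be the decreasing rearrangement of $f$ and $k_f(s):=\int_0^sf^*$. Since $k_{V(t)}\le\min\{4s,m'\}$, there is $b>0$ such that
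\begin{equation}\label{kb}
k_{V(t)}(s)\le\frac{ms}{s+b},\qquad s>0,\ t\le0 .
\end{equation}
If $U(t)\ne0$, the superlevel sets of $\ln U(t)$ are bounded and $-\Delta\ln U=V$. Talenti's inequality \cite{Ta} then reads $-4\pi s\,\partial_s\ln U^*\le k_V$. Hence $(s+b)^{1+q}U^*(s)$ is non-decreasing, where $q:=m/4\pi-1\in(0,1)$. Together with Bernoulli's inequality, this gives
\[
k_{U(t)}(s)\le m\big(1-(1+s/b)^{-q}\big)\le\frac{ms}{s+b/q}.
\]
As $f\mapsto k_f$ is sublinear, \eqref{kb} holds with $b/q$ instead of $b$. Iterating, we find $V=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u(t)\to u_\infty$. Then $v(t)\to u_\infty$ and, weakly, $w(t)\to w_\infty:=(\delta-\Delta)^{-1}u_\infty$. The set $\Sigma:=\{x:u_\infty(\{x\})\ge M_*(x)\}$ is finite, and $u$ and $v$ are bounded away from $\Sigma$ by Lemma~\ref{L22}. If $\Sigma=\emptyset$, the solution is bounded. It then converges along a sequence of times to a stationary solution \cite[Section~3.3]{La}, and we are done.

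Let $\Sigma\neq\emptyset$. Away from $\Sigma$, the functions $u(t)$ and $\nabla w(t)$ converge locally uniformly. The density $f\in L_1(\Omega)$ of $u_\infty$ on $\bar\Omega\setminus\Sigma$ is thus such that $z:=fe^{-w_\infty}$ solves $\dv(e^{w_\infty}\nabla z)=0$ there, with the no-flux condition.

We claim that $f(x)\le16|x|^{-2}$ for small $|x|$ in a chart at a point of $\Sigma$. Put $r:=|x|/2$ and let $x'$ maximize $(r-|x'-x|)^2f(x')$ in $B_r(x)$. If the maximum exceeds $4$ and $\rho:=f(x')^{-1/2}$, then $f\le4\rho^{-2}$ in $B_\rho(x')\subset B_r(x)$, so that $|\nabla w_\infty|\le C/\rho$ in $B_{\rho/2}(x')$. The stationary case of \eqref{mos} gives $1\le C\int_{B_r(x)}f$, which is false for small $r$. This proves the claim.

Since $e^{-w_\infty}\le C|x|^4$, we obtain $z\le C|x|^2$. Let $\zeta$ vanish for $|x|<\rho$ and equal $1$ outside the sets $\{|x|<2\rho\}$ in these charts, with $|\nabla\zeta|\le C/\rho$. Testing with $\zeta^2z$ gives
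\[
\int\zeta^2e^{w_\infty}|\nabla z|^2\le4\int|\nabla\zeta|^2fz\le C\int_{\{\nabla\zeta\ne0\}}f\longrightarrow0\quad\text{as }\rho\to0 .
\]
So $z$ is constant, and $z\le C|x|^2$ forces $f=0$.
\end{proof}

\section{Dynamics near a self-similar profile}\label{s3}

\subsection{The profiles}

In this subsection and the next, $r=|y|$ and a prime stands for $r\partial_r$.

\begin{lemma}\label{L31}
For each $N\ge4$ there are $a\ge0$ and smooth, positive, radially decreasing functions $P$ and $Q$ with mass $2\pi N$ such that
\begin{equation}\label{PQ}
\nabla\ln P=\nabla\Gamma[Q],\qquad Q(y)=\int_0^\infty e^{-(1+2a)t}P(e^{-at}y)\dd t .
\end{equation}
If $N=4$, then $a=0$ and $P=Q=8(1+r^2)^{-2}$. If $N>4$, then $a>0$. Moreover, $P/Q$ is non-increasing, $\partial_r^2Q(0)<0$, $P\le C(1+r)^{-4}$, $Q\le C(1+r)^{-2}$, and $(1+r)^i\nabla^iQ\in L_1$ for $i\le2$.
\end{lemma}

\begin{proof}
Set $m(r):=\int_0^rQ\rho\dd\rho$ and $n(r):=\int_0^rP\rho\dd\rho$. With the normalization $P(0)=8$, \eqref{PQ} is the Volterra equation
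\[
P(r)=8\exp\Big(-\int_0^r\frac{m(\rho)}\rho\dd\rho\Big),\qquad m(r)=\int_0^\infty e^{-t}n(e^{-at}r)\dd t .
\]
For each $a\ge0$ it has a unique global solution. This solution is smooth and decreasing, and it depends continuously on $a$, locally uniformly in $r$. It satisfies
\begin{equation}\label{mn}
am'+m=n,\qquad n''=(2-m)n' .
\end{equation}
If we had $m\le2$ everywhere, then $n'=r^2P$ would be non-decreasing, and $n$ and $m$ would be unbounded. Thus $m>2$ somewhere, and $P$ has an integrable majorant, locally uniformly in $a$. So $N(a):=n(\infty)=m(\infty)$ is finite and continuous, and $N(0)=4$. From $m\le4r^2/(1+2a)$ we get $N(a)\ge2(1+2a)$. Hence every $N>4$ is attained for some $a>0$.

As $P'=-mP$ and $m\to N$, we have $|\nabla^iP|\le C(1+r)^{-4-i}$ for $i\le2$. The properties of $Q$ follow from \eqref{PQ}, the pointwise bound being due to monotonicity and integrability. Finally, since $m$ increases,
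\[
-Q'=\int_0^\infty e^{-(1+2a)t}(mP)(e^{-at}r)\dd t\le mQ,
\]
that is, $(P/Q)'\le0$.
\end{proof}

We fix one such profile for each $N$ and write $\bar h:=\int Ph/\int P$.

\subsection{Linear stability}

The kernel of $2\pi\Gamma$ is bounded in modulus by $C+\ln(1+|y|)+\ln^+(1/|y-z|)$. Jensen's inequality for the measure $|g|/\|g\|_1$ thus gives, as in \cite{BM},
\begin{equation}\label{BM}
\int_{\R^2}(1+|y|)P\exp\big(|\Gamma[g]|/\|g\|_1\big)\le C .
\end{equation}
Since $\nabla\Gamma$ maps $L_1$ boundedly into $L_{1,loc}$, the operator $\cK g:=P(\Gamma[g]-\overline{\Gamma[g]})$ is compact in $L_1(\R^2)$. The operator $\mathcal Ag:=-g-a\,\dv(yg)$ generates the semigroup $e^{-(1+2a)t}g(e^{-at}\cdot)$, whose norm is $e^{-t}$, and $\mathcal AQ+P=0$. We put
\[
\cL:=\mathcal A+\cK,\qquad E:=\mathrm{span}\{\dv(yQ),\partial_1Q,\partial_2Q\}.
\]
From $\cK\dv(yQ)=\dv(yP)$ and $\cK\partial_iQ=\partial_iP$ we get $\cL\dv(yQ)=0$ and $\cL\partial_iQ=a\partial_iQ$.

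\begin{lemma}\label{L32}
There is a bounded projection $\Pi$ of $L_1(\R^2)$ onto $E$, commuting with $e^{t\cL}$ and with reflections, such that $\|e^{t\cL}(1-\Pi)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The semigroup $e^{t\cL}$ is quasi-compact, because $\cL$ is a compact perturbation of $\mathcal A$. By \cite[Section~V.3]{EN}, the spectrum of $\cL$ in $\{\mathrm{Re}\,\sigma\ge0\}$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. It therefore suffices to prove that, if $\mathrm{Re}\,\sigma\ge0$ and $(\sigma-\cL)g=g_0\in E$, then $g\in E$. We have
\begin{equation}\label{res}
g=\int_0^\infty e^{-\sigma t}e^{t\mathcal A}(\cK g+g_0)\dd t,
\end{equation}
so $g$ is smooth by elliptic regularity. By symmetry we may assume that $g=g(r)e^{ik\vartheta}$ with $k\ge0$. For $k\ge1$,
\[
\Gamma[g]=\phi(r)e^{ik\vartheta},\qquad\phi=\mathcal G_kg:=\frac1{2k}\int_0^\infty\Big(\frac{r\wedge\rho}{r\vee\rho}\Big)^kg(\rho)\rho\dd\rho .
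\]
The functions $\phi$ and $\phi'$ are bounded, and $\phi/r^k$ is a smooth function of $y$.

\smallskip\noindent-- Case $k\ge2$. Here $g_0=0$, and there is a least $B\ge0$ with $|\phi|\le Bm$. By \eqref{mn}, $-n''+4n=r^2Pm+(4n-2n')$. Thus $n-\mathcal G_2(Pm)=\mathcal G_2((4n-2n')/r^2)$. Now $4n-2n'$ is positive, since $P$ decreases, and it tends to $4N$ at infinity. Hence the right-hand side is at least $c\min\{r^2,1\}$, and $\mathcal G_2(Pm)\le(1-c_1)n$ for some $c_1>0$. It follows from \eqref{res} that
\[
|\phi(r)|\le\int_0^\infty e^{-t}\mathcal G_2(P|\phi|)(e^{-at}r)\dd t\le(1-c_1)Bm(r).
\]
Therefore $B=0$.

\smallskip\noindent-- Case $k=1$. Put $q:=r\phi/m$. The elements of $E$ correspond to constant $q$. By \eqref{mn} and \eqref{res},
\[
(\sigma-a)q+aq'=\mathcal Jq+\text{const},
\]
where
\[
\mathcal Jq(r):=\int_0^\infty j(r,\rho)\big(q(\rho)-q(r)\big)\dd\rho,\qquad j(r,\rho):=\frac{(r\wedge\rho)^2|\partial_rP(\rho)|}{2m(r)},
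\]
and $\int j\dd\rho=n/m$. The function $z:=\partial_rq/r$ is smooth on $[0,\infty)$, vanishes at infinity, and solves
\begin{equation}\label{z}
\Big(\sigma+a+\frac nm\Big)z+az'=\mathcal Bz:=\int_0^\infty\frac{\partial_rj(r,\rho)}r\int_r^\rho z(s)s\dd s\dd\rho .
\end{equation}
Both $m$ and $r^2/m$ increase. So $\partial_rj/r$ is negative for $\rho<r$ and positive for $\rho>r$, and this includes $r=0$ because $\partial_r^2Q(0)<0$. Thus $\mathcal B$ is a positive operator.

We claim that $\mathcal B1\le n/m$, which means that $\mathcal J(r^2)$ is non-increasing. Differentiation gives $\partial_r(m\mathcal J(r^2))=2r(N-2n)$, whence
\[
\mathcal J(r^2)=\frac2{m}\int_0^rFQ\rho\dd\rho,\qquad F:=\frac{N-2n}Q .
\]
It is enough to show that $F$ is non-increasing. This is clear where $n\ge N/2$. Since $\mathrm dm/\mathrm dn=Q/P$ is non-decreasing, $m$ is a convex function of $n\in[0,N]$. By \eqref{mn},
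\[
n'=2n-\int_0^nm\dd n\ge2n-\frac{nm}2 .
\]
Letting $r\to\infty$ in the equality shows that the mean value of $m$ over $[0,N]$ is $2$. By Jensen's inequality, $m\le2$ at $n=N/2$, so $Nm\le4n$ for $n\le N/2$. In that range,
\[
QF'\le-2n'+(N-2n)m\le-4n+Nm-nm\le0,
\]
and the claim is proved.

If $z\not\equiv0$, normalize it so that $\max|z|=z(r_*)=1$ for some $r_*\ge0$. At $r_*$, the real part of the left-hand side of \eqref{z} is at least $n/m$. On the other hand, $|\mathcal Bz|<\mathcal B1\le n/m$ there, because $z$ vanishes at infinity. Hence $z\equiv0$ and $g\in E$.

\smallskip\noindent-- Case $k=0$. Write $g_0=c\,\dv(yQ)$. If $\sigma\ne0$, we subtract $g_0/\sigma$ from $g$, so we may assume $c\sigma=0$. For $\psi(r):=\int_0^rg\rho\dd\rho$, \eqref{res} becomes $\psi=R_\sigma(\mathcal T\psi+cm')$, where
\[
R_\sigma\psi(r):=\int_0^\infty e^{-(1+\sigma)t}\psi(e^{-at}r)\dd t,\quad
\mathcal T\psi(r):=\int_0^\infty\frac{n(r\wedge\rho)(N-n(r\vee\rho))}N\psi(\rho)\frac{\mathrm d\rho}\rho .
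\]
In particular $\psi\in C_0((0,\infty))$. On this space $\mathcal M:=R_0\mathcal T$ is compact, has a positive kernel, and satisfies $\mathcal Mm'=m'>0$. The Krein--Rutman theorem provides a non-zero positive measure $\varrho$ with $\varrho\mathcal M=\varrho$, and the positivity of the kernel implies that $\varrho$ has full support. If $\sigma=0$, applying $\varrho$ to the equation gives $c=0$. So $c=0$ in all cases, and $|\psi|\le R_0|\mathcal T\psi|\le\mathcal M|\psi|$. Applying $\varrho$ shows that both inequalities are equalities. Hence $\psi$ has a constant argument and is a fixed point of $\mathcal M$. The same reasoning applies to $\psi-\varrho(\psi)m'/\varrho(m')$. This function is annihilated by $\varrho$, so it vanishes, and $g\in E$.
\end{proof}

For $N=4$ we shall use
\[
Z(y):=\frac1{1+|y|^2},\qquad\ell(g):=\frac3{8\pi}\int_{\R^2}gZ .
\]
Since $\bar Z=1/2$ and $-\Delta Z=P(Z-1/2)$, direct computations give
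\begin{equation}\label{ell}
\ell\circ\cL=0,\qquad\ell(\dv(yQ))=1,\qquad\ell(\partial_iQ)=0,\qquad\ell(P)=3/2 .
\end{equation}

\subsection{The density $u$ in terms of $v$}

Fix a chart at $x_0$, a number $N\ge4$, and a time at which $\|H\|_{C^{1,1/3}(B_{3R})}\le C$. Let $|\xi|\le R/4$; in a boundary chart, centres always lie on the diameter. From now on $r:=|x-\xi|$. With $U$ and $V$ as in \eqref{UV}, set
\begin{equation}\label{gf}
g:=V-Q,\qquad\eta:=\|g\|_1,\qquad\mu:=\frac{\|U\|_1}{2\pi N}-1,\qquad f:=U-P-\cK g .
\end{equation}
Let $h(y):=(H+\ln J)(\xi+\la y)-(H+\ln J)(\xi)$ for $\la|y|\le R/2$, and $h:=0$ elsewhere. Then $|h|\le C\la|y|$.

\begin{lemma}\label{L33}
Let $\eta\le1$, $|\mu|\le1$, and $\la\le\rho\le5R/2$. Put $\iota:=\la^{2-\eta}|\ln\la|$ and $\cD_\rho:=\int_{\{r<\rho\}}u|\nabla(\ln u-w)|^2$. Then $f=\mu P+P(h-\bar h)+\cR$, where
\begin{equation}\label{R}
\|\cR\|_1\le C\Big(\eta^2+\mu^2+\iota+\sqrt{\iota\cD_\rho}+\rho^2\cD_\rho+(\la/\rho)^{2-\eta}+\int_{\{r>\rho\}}\chi u\Big).
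\end{equation}
\end{lemma}

\begin{proof}
Write $\{|y|<\rho/\la\}$ as the union of a disc $\mathcal C_0$ and annuli $\mathcal C_i$ whose radii, widths, and successive overlaps are comparable to $2^i$. Put
\[
\gamma_i:=\frac1{2\pi}\int\ln\frac{1+|z|}{2^i+|z|}\,g(z)\dd z .
\]
Then $\gamma_0=0$ and $|\gamma_{i+1}-\gamma_i|\le\eta\ln2$. Jensen's inequality gives $\fint_{\mathcal C_i}e^{2|\Gamma[g]-\gamma_i|}\le C$, and in particular
\begin{equation}\label{ann}
\int_{\mathcal C_i}Pe^{\Gamma[g]}\le C2^{-(2-\eta)i}.
\end{equation}
By \eqref{H}, $e^w$ is comparable to a constant multiple of $Pe^{\Gamma[g]}$. Since $y\cdot\nabla\ln P\to-N\le-4$, there are numbers $\varpi_i>0$ with
\[
\fint_{\mathcal C_i}e^{\pm2w}\le C\varpi_i^{\pm2},\qquad\varpi_i\le C4^{l-i}\varpi_l\quad\text{for }l\le i .
\]
Let $\zeta:=\sqrt{ue^{-w}}$, $\zeta_i:=\fint_{\mathcal C_i}\zeta$, and $b_i:=\int_{\mathcal C_i}e^w|\nabla\zeta|^2$, so that $\sum b_i\le C\cD_\rho$. The embedding of $W_{4/3}^1$ in $L_4$ and H\"older's inequality give $(\fint_{\mathcal C_i}|\zeta-\zeta_i|^4)^{1/4}\le C\sqrt{b_i/\varpi_i}$. Comparing successive mean values on the overlaps, we obtain
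\[
\fint_{\mathcal C_i}e^w|\zeta-\zeta_0|^2\le C\varpi_i\Big(\sum_{l\le i}\sqrt{b_l/\varpi_l}\Big)^2\le C\sum_{l\le i}2^{l-i}b_l .
\]
Summing over $i$ yields
\[
\int_{\{r<\rho\}}\frac{|\sqrt u-\zeta_0e^{w/2}|^2}{(\la+r)^2}\dd x\le C\cD_\rho .
\]
Next, $\zeta_0^2\le\fint_{\mathcal C_0}u\fint_{\mathcal C_0}e^{-w}$ implies $\la^2\zeta_0^2e^w\le CPe^{\Gamma[g]}$. By \eqref{ann}, $\int_{\{r<\rho\}}(\la+r)^2\zeta_0^2e^w\le C\iota$. The Cauchy--Schwarz inequality now gives
\[
\int_{\{r<\rho\}}|u-\zeta_0^2e^w|\dd x\le C\big(\rho^2\cD_\rho+\sqrt{\iota\cD_\rho}\big).
\]
For $r\le\min\{\rho,R/2\}$ we have $\la^2\chi J\zeta_0^2e^w=cPe^{\Gamma[g]+h}$ with a constant $c\in[0,C]$. We expand the exponential and estimate the tails by \eqref{BM} and \eqref{ann}. Denoting the bracket in \eqref{R} by $X$, we find
\[
U=cP(1+\Gamma[g]+h)+O(X)\quad\text{in }L_1(\R^2).
\]
Integration gives $c(1+\overline{\Gamma[g]}+\bar h)=1+\mu+O(X)$, and thus $c=1+O(|\mu|+\eta+\la+X)$. Inserting these two relations in the previous formula proves the lemma.
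\end{proof}

\begin{lemma}\label{L34}
Let $N=4$ and $\eta\le1$, and let $\la$ be small. Then
\begin{equation}\label{cur}
\ell(P(h-\bar h))=\tfrac32\kappa(x_0)\la+O(\la|\xi|+\la^{4/3}).
\end{equation}
If $x_0\in\Omega$, then $\ell(P(h-\bar h))\le-c\la^2\ln^2\la+C\|\partial_tw\|_2^2$ for some $c>0$.
\end{lemma}

\begin{proof}
We have $\ell(P(h-\bar h))=-\frac3{8\pi}\int h\Delta Z$. For $\la|y|\le R/2$, the function $h$ is the sum of a linear function, of $-2\kappa(x_0)\la|y_2|$, and of $O(\la|\xi||y|+|\la y|^{4/3})$. Since $\int|y_2|\Delta Z=2\pi$, we obtain \eqref{cur}. If $x_0\in\Omega$, Green's formula and \eqref{H} give
\[
\int h\Delta Z=\int_{\{r<R/2\}}\frac{\la^2}{\la^2+r^2}(\delta w+\nu\partial_tw)\dd x+O(\la^2).
\]
As $\int_{B_1}V\ge4\pi-1$, \eqref{H} shows that $w\ge-\ln(\la+r)-C$. So the term with $w$ is at least $c\la^2\ln^2\la$. The term with $\partial_tw$ is bounded by $C\la\|\partial_tw\|_2$.
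\end{proof}

\subsection{Renormalization}\label{s34}

By Lemma~\ref{L32}, we may fix $\tau\ge1$ such that $\|e^{\tau\cL}(1-\Pi)\|\le1/4$ for the finitely many profiles in use. Let $t_k:=t_0+k\tau$ and $I_k:=[t_k,t_{k+1}]$. Given $(\la_k,\xi_k)$, we use \eqref{UV} and \eqref{gf} on $I_k$ with $\xi=\xi_k$ and $\la=\la_ke^{-a(t-t_k)}$. At the right end of $I_k$ we write $\Pi g=\beta_0\dv(yQ)-\beta\cdot\nabla Q$ and define
\[
\la_{k+1}:=\la_ke^{-a\tau-\beta_0},\qquad\xi_{k+1}:=\xi_k+\la_ke^{-a\tau}\beta .
\]
In a boundary chart $g$ is even in $y_2$, so $\xi_{k+1}$ stays on the diameter. We denote by $g_k,\eta_k,\mu_k$ the values of $g,\eta,\mu$ at the left end of $I_k$, and by $\eta^*_k,\mu^*_k$ the maxima of $\eta,|\mu|$ on $I_k$. If $N=4$, we also set $\hat\la_k:=\la_ke^{-\ell(g_k)}$.

\begin{lemma}\label{L35}
Let $\eta_k^*\le1$. Then
\begin{gather}
\eta(t)\le C\Big(\eta_k+\int_{t_k}^t\|f\|_1\Big)\ \text{ on }I_k,\qquad\eta_{k+1}\le\frac{\eta_k}4+C\Big(\eta_k^{*2}+\int_{I_k}\|f\|_1\Big),\label{st1}\\
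\Big|\ln\frac{\la_{k+1}}{\la_k}+a\tau\Big|+\frac{|\xi_{k+1}-\xi_k|}{\la_k}\le C\eta_k^*,\label{st2}\\
\ln\frac{\hat\la_{k+1}}{\hat\la_k}=-\int_{I_k}\ell(f)+O(\eta_k^{*2})\quad\text{if }N=4.\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{duh}, $\partial_tV=\mathcal AV+U$ on $I_k$ in the mild sense, that is, $\partial_tg=\cL g+f$. This gives the first bound. The bound \eqref{st2} follows from $|\beta_0|+|\beta|\le C\eta_k^*$. Let $g^+$ be the value of $g$ at the right end of $I_k$. Then $g_{k+1}=T(Q+g^+)-Q$, where $T\varphi:=e^{-2\beta_0}\varphi(\beta+e^{-\beta_0}\cdot)$ is an isometry of $L_1$. By Taylor's formula, $T^{-1}Q=Q+\Pi g^++O(\eta_k^{*2})$ in $L_1$. Hence
\[
g_{k+1}=T(1-\Pi)g^++O(\eta_k^{*2}),
\]
and Duhamel's formula completes the proof of \eqref{st1}. If $N=4$, then $|\ell(T\varphi)-\ell(\varphi)|\le C\eta_k^*\|\varphi\|_1$. So \eqref{ell} yields $\ell(g_{k+1})=\ell(g^+)-\beta_0+O(\eta_k^{*2})$ and $\ell(g^+)=\ell(g_k)+\int_{I_k}\ell(f)$. This is \eqref{st3}.
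\end{proof}

\section{Unbounded solutions with a prescribed final state}\label{s4}

\subsection{A family of initial data}

Let $u_\infty$ be as in Theorem~\ref{T2}, and let $M:=\sum M_j$. We fix disjoint charts at the points $x_j$, and in the $j$th chart we use the profile with $N_j:=\omega_jM_j/2\pi\ge4$. The index $j$ is omitted when no confusion can arise. Note that $M_j(1+\mu_j)=\int_\Omega\chi_ju$. Choose $\theta\in(0,10^{-3})$ so small that
\[
p:=1-\theta,\qquad\gamma:=1-13|S|\theta
\]
satisfy $\gamma\ge0.99$, $2\gamma>2-\alpha$, and $2/p<2+\alpha$. For a large number $K$ and $k\ge-1$, set
\[
t_k:=k\tau,\qquad T_k:=K+k,\qquad\sigma_k:=T_k^{-\gamma}.
\]

The parameter $\pp=(\mu_j^{in},\xi_j^{in})_{j\in S}$ ranges over the closure of $G_{-1}:=\{|\mu_j^{in}|<\epsilon_0,\ |\xi_j^{in}|<\epsilon_0\}$, where $\epsilon_0$ is small and $\xi_j^{in}$ is one-dimensional for a boundary atom. Let $\zeta$ be a smooth radial probability density supported in $B_1$. Define, in the $j$th chart,
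\[
Jv^{in}:=\chi K^2Q_j(K(x-\xi_j^{in})),\qquad Ju(-\tau):=\omega_jM_j(1+\mu_j^{in})K^2\zeta(K(x-\xi_j^{in})),
\]
and extend both functions by zero. Put $w^{in}:=(\delta-\Delta)^{-1}v^{in}$. On $I_{-1}=[-\tau,0]$ we freeze $(v,w)=(v^{in},w^{in})$ and solve the linear equation for $u$. For $t\ge0$ we solve \eqref{sys} with $u^{in}:=u(0)$. The preliminary interval only serves to make \eqref{mos} available from $t=0$ on. Since $\partial_tw(0)=0$, the bound \eqref{w3} is uniform in $K$, and $\partial_tw\ge-w$.

Start the recursion of Section~\ref{s34} from $(\la_{j,0},\xi_{j,0}):=(1/K,\xi_j^{in})$, and use these same values on all of $I_{-1}$. All quantities so defined are continuous in $\pp$. For $n\ge-1$ set $\Phi_n(\pp):=(\mu_{j,n},\xi_{j,n})_{j\in S}$, so that $\Phi_{-1}$ is the identity. For $n\ge0$ define the open set
\[
G_n:=\big\{\pp\in G_{n-1}:\ \eta_{j,n},|\mu_{j,n}|,|\xi_{j,n}|<\epsilon_0\ \text{ and }\ \la_{j,n}<\sigma_n\ \text{ for all }j\big\}.
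\]
Finally, let $r:=|x-\xi_{j,k}|$ and $d_k:=\la_{j,k}+r$ in the $j$th chart, and $d_k:=R$ outside the charts. In this section, the positive constants $c$ and $C$ do not depend on $\epsilon_0$, $K$, $n$, or $\pp$. We take $\epsilon_0$ small and then $K$ large.

\subsection{Exchange of mass}

\begin{lemma}\label{L41}
Let $n\ge-1$ and $\pp\in\overline{G_n}$. For $-1\le k\le n$,
\begin{equation}\label{e1}
\sup_{I_k}\int_\Omega ud_k^{2+2p}+\int_{I_k}\int_\Omega ud_k^{2p}+\int_{I_k}|\partial_t\mu_j|\le C\sigma_k^{2p}.
\end{equation}
For $0\le k\le n$, we have $u+v+|\nabla w|^2\le Cd_k^{-2}$ on $I_k$ and, in each chart and for all $\rho>0$,
\begin{gather}
\int_{I_k}\int_{\{r>\rho\}}\chi u\le C\big((\la_k/\rho)^{2p}+\sigma_k^{2p}\big),\label{e2}\\
\eta_k^*\le C(\eta_k+|\mu_k|+\sigma_k^p),\qquad\eta_{k+1}\le\tfrac12\eta_k+C(|\mu_k|+\sigma_k^p),\label{e3}\\
\ln\frac{\hat\la_{k+1}}{\hat\la_k}=-\frac{3\tau}2\mu_k+O(\eta_k^2+\mu_k^2+\la_k^p+\sigma_k^{2p})\quad\text{for a critical atom}.\label{e4}
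\end{gather}
If $\emptyset\ne A\subset S$, if $A'$ is the set of critical atoms not in $A$, and if $0\le k\le l\le n+1$, then
\begin{equation}\label{e5}
\sum_{j\in A}M_j(\mu_{j,l}-\mu_{j,k})\ge\sum_{i=k}^{l-1}\Big(c\sum_{j\in A'}\la_{j,i}^{2+2\theta}-C\sum_{j\in A}\la_{j,i}^{2p}\Big)-CT_k^{-4/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega'$ be the complement in $\Omega$ of the discs $B_{R/2}$ of the charts. We use a continuity argument on the successive intervals $I_k$, $k\le n$, assuming that, up to the current time,
\begin{equation}\label{boot}
\eta_j\le\epsilon_1,\qquad\|v\|_{L_1(\Omega')}\le\epsilon_1,\qquad v\le Bd_k^{-2}.
\end{equation}
The constants $B\ge1$ and $\epsilon_1\le\min\{\theta,B^{-2}\}$ are fixed below, before $\epsilon_0$. These bounds hold strictly on $I_{-1}$ if $B$ and $K$ are large, and we shall improve each of them.

\smallskip\noindent\emph{Step 1: pointwise bounds.} By \eqref{boot}, $\|v\|_{L_3(\Omega')}\le C$. This bounds $H$ in $C^{1,1/3}(B_{3R})$ and $\nabla w$ outside the discs $B_R$. Also $|g|\le CB(1+|y|)^{-2}$. Splitting the integral at $|z-y|=(1+|y|)/2$, we get $(1+|y|)|\nabla\Gamma[g]|\le C\sqrt{B\epsilon_1}$. Hence $|\nabla w|\le C/d_k$. By \eqref{st2}, $cd_k\le d_{k+1}\le(1+C\epsilon_1)d_k$. Thus \eqref{mos} gives $u\le Cd_k^{-2}$ for $t\ge0$, and then \eqref{duh} gives $v\le C_1d_k^{-2}$ for small $\epsilon_1$. None of these constants depends on $B$, so any $B\ge2C_1$ improves the last bound in \eqref{boot}.

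Next, $r\partial_rw=-m(r/\la)+O(\sqrt{B\epsilon_1}+r)$, where $m$ increases from $0$ to $N_j$. Taking $\epsilon_1$ small, we find $L$ and $r_0\le R/2$ such that
\begin{equation}\label{drift}
r\partial_rw\ge-N_j-\theta\ \text{ for }r\le r_0,\qquad r\partial_rw\le-4+\theta\ \text{ for }L\la_k\le r\le r_0 .
\end{equation}
By \eqref{st2}, these inequalities, written with the parameters of step $k\ge0$, also hold on $I_{k-1}$.

\smallskip\noindent\emph{Step 2: test functions.} Put $\mathsf L\varphi:=\Delta\varphi+\nabla w\cdot\nabla\varphi$. Then $\frac{\mathrm d}{\mathrm dt}\int_\Omega u\varphi=\int_\Omega u\mathsf L\varphi$ whenever $\nabla\varphi\cdot\mathbf n=0$. Passing to a chart only multiplies $\mathsf L$ by a positive bounded factor.

Given $A\ne\emptyset$, solve the Neumann problem $\Delta\psi=1-\sum b_j\delta_{x_j}$, where $\sum b_j=|\Omega|$, $b_j>0$ for $j\in A$, and $b_j<0$ for $j\notin A$. Near $x_j$, the function $\psi$ is a non-zero multiple of $\ln|x|$ plus a $C^2$ function. In a small disc we cut off the latter and then change the slope of the logarithm monotonically. This creates no critical point. We also compose with an even diffeomorphism close to the identity which moves the pole to $\xi_{j,k}$. We may thus assume that, for some fixed $r_1<r_0$ and up to additive constants,
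\[
\psi=-(2+2p)\ln r\quad(j\in A),\qquad\psi=(N_j+2\theta)\ln r\quad(j\notin A)\qquad\text{for }r\le r_1,
\]
and that $\Delta\psi=1$ near all critical points of $\psi$.

Let $\varphi_{A,k}:=F(\psi)$, where $F$ increases from $F(-\infty)=0$ to $F(\infty)=1$ and $F''=bF'$. The smooth function $b$ equals a large constant on an interval which contains all values taken by $\psi$ outside the discs $\{r<r_1\}$. It is monotone on each side of that interval, equal to $1$ near $-\infty$, and equal to $-1$ near $+\infty$. We have
\[
\mathsf L\varphi_{A,k}=F'(\psi)\big[b(\psi)|\nabla\psi|^2+\Delta\psi+\nabla w\cdot\nabla\psi\big].
\]
Outside the discs $\nabla w$ is bounded, so the bracket has a positive lower bound. Inside them, \eqref{drift} shows that the bracket is at least $\theta/r^2$, provided that $r\ge L\la_{j,k}$ when $j\in A$. It is $O(r^{-2})$ in any case. Consequently,
\begin{equation}\label{sub}
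\mathsf L\varphi_{A,k}\ge c\,\mathsf w-C\sum_{j\in A}\la_{j,k}^{2p},
\end{equation}
where $\mathsf w:=r^{2p}$ in the charts $j\in A$, $\mathsf w:=r^{N_j-2+2\theta}$ in the other charts, and $\mathsf w:=1$ elsewhere. By construction and \eqref{st2},
\begin{equation}\label{phi}
\Big|\varphi_{A,k}-\sum_{j\in A}\chi_j\Big|\le Cd_k^{2+2p},\qquad|\varphi_{A,k+1}-\varphi_{A,k}|\le C\sigma_kd_k^{1+2p},
\end{equation}
and $d_k^{2+2p}\le C(1-\varphi_{S,k}+\sigma_k^{2+2p})$.

\smallskip\noindent\emph{Step 3: moments.} By \eqref{sub}, $Y_k:=\int u(1-\varphi_{S,k})$ satisfies
\[
\partial_tY_k+cY_k+c\int_\Omega ud_k^{2p}\le C\sigma_k^{2p}\quad\text{on }I_k .
\]
By \eqref{phi} and Young's inequality, $Y_{k+1}\le e^{c\tau/2}Y_k+C\sigma_k^{2+2p}$ at $t_{k+1}$. Also $Y_{-1}(-\tau)\le CK^{-2-2p}$, and $\sigma_{k+1}/\sigma_k$ is close to $1$. Iteration gives $Y_k\le C\sigma_k^{2p}$. Since $|\mathsf L\chi_j|\le Cd_k^{2p}$, we obtain \eqref{e1}. With \eqref{duh}, this improves the second bound in \eqref{boot} for large $K$.

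Next take $\varphi:=\chi r^2q$ with $q:=r^{2p}/(r^{2p}+\rho^{2p})$. As a function of $\ln r$, $\ln(r^2q)$ is concave with slope in $(2,4-2\theta)$. So \eqref{drift} gives $\mathsf L\varphi\le-cq$ for $L\la_k\le r\le r_0$. Hence, everywhere,
\[
\mathsf L\varphi\le-c\chi q+C(\la_k/\rho)^{2p}+Cd_k^{2p}\quad\text{on }I_{k-1}\cup I_k .
\]
Since $\varphi\le Cd_{k-1}^{2p}$, \eqref{e1} provides a time in $I_{k-1}$ at which $\int u\varphi\le C\sigma_k^{2p}$. Integrating from that time proves \eqref{e2}.

\smallskip\noindent\emph{Step 4: the profile.} Using $\partial_tw\ge-w$ and Young's inequality, we find
\[
\frac{\mathrm d}{\mathrm dt}\int\chi^2Ju(\ln u-w-1)+\frac12\int\chi^2u|\nabla(\ln u-w)|^2\le2\int|\nabla\chi|^2u(\ln u-w)^2+\int\chi^2Juw .
\]
By Step~1 and \eqref{w3}, $\ln u$ and $w$ are at most $C|\ln\la_k|$ in the chart, and $u$ and $w$ are bounded where $\nabla\chi\ne0$. Hence $\int_{I_k}\cD_\rho\le C|\ln\la_k|$ for $\rho\le R/2$. We apply Lemma~\ref{L33} with $\rho=\la_k^{1/2}$. Since $\eta\le\theta$, \eqref{e1} and \eqref{e2} give
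\[
\int_{I_k}\|f-\mu_kP\|_1\le C_2\eta_k^{*2}+C(\mu_k^2+\la_k^p+\sigma_k^{2p}),
\]
where $C_2$ does not depend on $\epsilon_1$. The same holds with $I_k$ truncated at the current time. For small $\epsilon_1$ the quadratic term is absorbed in \eqref{st1}. Thus $\eta\le C(\epsilon_0+\sigma_0^p)<\epsilon_1$, and the continuity argument is complete. Now \eqref{e3} and \eqref{e4} follow from Lemma~\ref{L35} and \eqref{ell}.

\smallskip\noindent\emph{Step 5: proof of \eqref{e5}.} In the $j$th chart, $u\le C\la_{j,i}^{-2}$ on $I_i$ and the mass of $u$ is at least $M_j/2$. Hence $\int ur^{2+2\theta}\ge c\la_{j,i}^{2+2\theta}$ there. We multiply \eqref{sub} by $u$ and integrate over $I_k,\dots,I_{l-1}$. By \eqref{e1}, \eqref{phi}, and H\"older's inequality, each change of test function costs at most $C\sigma_i^{1+p(1+2p)/(1+p)}\le CT_i^{-7/3}$. Replacing the test function by $\sum_{j\in A}\chi_j$ at the two end points costs $C\sigma_k^{2p}$. This proves \eqref{e5}.
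\end{proof}

\subsection{Estimates under a terminal condition}

\begin{lemma}\label{L42}
Let $n\ge-1$ and $\pp\in\overline{G_n}$, and assume that $(1-s)\Phi_n(\pp)+s\Phi_{n+1}(\pp)=0$ for some $s\in[0,1]$. Then $\pp\in G_{n+1}$. Moreover, for $0\le k\le n+1$,
\begin{equation}\label{b1}
|\mu_{j,k}|\le CT_k^{-0.9},\qquad\eta_{j,k}\le2^{-k}\eta_{j,0}+CT_k^{-0.9},\qquad|\xi_{j,k}|\le CT_k^{-0.8},
\end{equation}
and $\la_{j,k}\ge cT_k^{-1/p}$ if $j$ is critical.
\end{lemma}

\begin{proof}
\emph{Step 1: first bounds.} The assumption and \eqref{e1} give $|\mu_{j,n}|+|\mu_{j,n+1}|\le C\sigma_n^{2p}$. Summing \eqref{e1} backwards yields the first bound in \eqref{b1}, also for $k=-1$. The second one then follows from \eqref{e3}, and the third one by summing \eqref{st2} backwards. Note that $\eta_{j,0}\to0$ as $K\to\infty$, and that $\eta_{j,0}\le CK^{-2}$ for critical $j$. For supercritical $j$, \eqref{st2} gives
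\begin{equation}\label{b2}
\la_{j,k}\le K^{-1}e^{-a_j\tau k/2}\le C/T_k,\qquad\sum_{i=k}^{n}\la_{j,i}^{2p}\le CT_k^{-2p}.
\end{equation}
To obtain $\pp\in G_{n+1}$ for large $K$, it remains to show that $\la_{j,k}<\sigma_k$ for critical $j$. For such $j$, \eqref{e4} now reads
\begin{equation}\label{b3}
\ln\frac{\hat\la_{j,k+1}}{\hat\la_{j,k}}=-\frac{3\tau}2\mu_{j,k}+O(\la_{j,k}^p+T_k^{-4/3}).
\end{equation}
By \eqref{e1}, $\sum_jM_j\mu_{j,k}=\|u\|_1-M+O(\sigma_k^{2p})$. Since the mass is conserved, comparison with $k=n$ gives
\begin{equation}\label{b4}
\sum_{j\in S}M_j\mu_{j,k}=O(T_k^{-4/3}).
\end{equation}

\smallskip\noindent\emph{Step 2: a critical atom has little excess mass.} We claim that, for a large constant $B_1$,
\begin{equation}\label{b5}
\mu_{j,k}\le B_1(\la_{j,k}^p+T_k^{-4/3}),\qquad0\le k\le n+1,\quad j\text{ critical}.
\end{equation}
Suppose that $\mu:=\mu_{j,k}$ violates this bound. We show by induction on $l\in[k,n+1]$ that
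\[
\mu_{j,l}\ge\mu/2,\qquad\hat\la_{j,l}\le\hat\la_{j,k}e^{-\tau\mu(l-k)/2}.
\]
The second inequality propagates because the error in \eqref{b3} is at most $C\mu/B_1$. The first one propagates because \eqref{e5} with $A=\{j\}$ gives
\[
\mu_{j,l+1}\ge\mu-C\la_{j,k}^{2p}/\mu-CT_k^{-4/3}\ge(1-C/B_1)\mu .
\]
At $l=n+1$ we get $\mu\le CT_k^{-4/3}$, a contradiction for large $B_1$.

By \eqref{b3} and \eqref{b5}, $\hat\la_{j,k+1}^{-p}\le(1+CT_k^{-4/3})\hat\la_{j,k}^{-p}+C$. Therefore
\begin{equation}\label{b6}
\la_{j,l}^{-p}\le C(\la_{j,k}^{-p}+l-k)\ \text{ for }k\le l\le n+1,\qquad\text{and thus}\quad\la_{j,l}\ge cT_l^{-1/p}.
\end{equation}

\smallskip\noindent\emph{Step 3: case (a).} Let $\Lambda_k$ be the largest $\hat\la_{j,k}$ among critical atoms, and let $\Sigma_k:=\sum_{i=k}^n\Lambda_i^{2+2\theta}$. We use \eqref{e5} for the set $A$ of supercritical atoms. With \eqref{b2} and \eqref{b4}, it gives
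\[
\sum_{j\text{ critical}}M_j\mu_{j,k}\ge c\Sigma_k-CT_k^{-4/3}.
\]
Together with \eqref{b5}, this shows that
\begin{equation}\label{b7}
\Sigma_k+\max_{j\text{ critical}}|\mu_{j,k}|\le C(\Lambda_k^p+T_k^{-4/3}).
\end{equation}
Put $q:=(1-\theta)/(1+3\theta)$. We claim that $\Sigma_k\le B_2T_k^{-q}$ for a large constant $B_2$. This holds for $k=0$ by \eqref{b7}. If it holds for $k$ and fails for $k+1$, then \eqref{b7} gives $\Lambda_k^p\ge cB_2T_k^{-q}$, while
\[
\Lambda_k^{2+2\theta}=\Sigma_k-\Sigma_{k+1}\le B_2T_k^{-q-1}.
\]
Since $q(2+2\theta)/p=q+1$, this is impossible for large $B_2$.

By \eqref{b3} and \eqref{b7}, $|\ln(\Lambda_{i+1}/\Lambda_i)|\le C\sigma_i^p$. Let $k\le n+1$ and $b:=\lfloor\sigma_k^{-p}\rfloor\le T_k/2$. Then $\Lambda_i$ is comparable to $\Lambda_k$ for $\max\{0,k-b\}\le i\le k$. If $k\le b$, we get $\Lambda_k\le C/K\le C/T_k$. Otherwise $b\Lambda_k^{2+2\theta}\le C\Sigma_{k-b}$, whence $\Lambda_k\le CT_k^{-(q+p\gamma)/(2+2\theta)}$. As $q>\gamma(1+3\theta)$, we have $(q+p\gamma)/(2+2\theta)>\gamma$. In both cases $\la_{j,k}<\sigma_k$ for large $K$.

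\smallskip\noindent\emph{Step 4: case (b).} Say $\kappa(x_1)>0$. The pointwise bounds of Lemma~\ref{L41} and \eqref{b6} give $\mathcal E_0(0)\le C\ln K$ and $\mathcal E_0(t_k)\ge-C\ln T_k$. By \eqref{lia}, $\int_0^{t_k}\cD\le C\ln T_k$ for all $k\le n+1$. Summation by parts then gives $\sum_{i=0}^n\sigma_i^{1/2}\int_{I_i}\cD\le C$. Lemma~\ref{L33} with $\rho=\la_i^{1/4}$, combined with \eqref{e2}, \eqref{e3}, \eqref{b1}, and Young's inequality, yields
\[
\int_{I_i}\|\cR\|_1\le C\sigma_i^{4/3}+C\sigma_i^{1/2}\int_{I_i}\cD .
\]
These errors have a bounded sum. Hence \eqref{cur} and \eqref{st3} imply
\begin{equation}\label{b8}
\ln\frac{\la_{j,l}}{\la_{j,k}}=-\frac{3\tau}2\sum_{i=k}^{l-1}\big(\mu_{j,i}+\kappa(x_j)\la_{j,i}\big)+O(1),\qquad0\le k\le l\le n+1 .
\end{equation}
Let $\bar\la_k:=\prod_j\la_{j,k}^{M_j/M}$. Since all $\kappa(x_j)\ge0$, we deduce from \eqref{b4}, \eqref{b6}, and \eqref{b8} that
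\begin{equation}\label{b9}
\bar\la_l\le C\bar\la_k\ \text{ for }k\le l,\qquad\sum_{i<k}\la_{1,i}\le C\ln T_k .
\end{equation}

Fix $k\le n+1$ and write $T:=T_k$. We claim that $\bar\la_k\le CT^{-1+4\theta}$. For $k\le K$ this follows from \eqref{b9}. For $k>K$, put $b:=\lfloor T^{1-2\theta}\rfloor$. The interval $[k/2,k)$ contains at least $cT^{2\theta}$ disjoint blocks of $3b$ consecutive integers. On one of them, $\sum\la_{1,i}\le CT^{-2\theta}\ln T$. On the first two thirds of this block we have $\la_{1,i}\le b^{-1/p}$. Indeed, otherwise \eqref{b6} would make the sum over the last third at least $cb^{1-1/p}\ge cT^{-\theta/p}$, which is too large.

Thus $\mu_{1,i}\le C/b$ on the first two thirds, by \eqref{b5}. Applying \eqref{b8} to the first third and using \eqref{b6}, we find an index there at which $\mu_{1,i}\ge-C\ln T/b$. We use \eqref{e5} with $A=\{1\}$ from that index to the end of the second third. This gives
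\[
\sum_i\sum_{j\ne1}\la_{j,i}^{2+2\theta}\le\frac{C\ln T}b,
\]
where $i$ runs over at least $b$ indices. For one of them, $\la_{j,i}\le CT^{-1+4\theta}$ for all $j\in S$. The claim now follows from \eqref{b9}.

Finally, $\la_{j,k}\ge cT^{-1-2\theta}$ for all $j$ by \eqref{b6}. The claim therefore gives $(T^{1+2\theta}\la_{j,k})^{M_j/M}\le CT^{6\theta}$. Since $M/M_j\le2|S|$, we conclude that $\la_{j,k}\le CT^{-1+12|S|\theta}<\sigma_k$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L42}, all zeros in $\overline{G_n}$ of the linear homotopy between $\Phi_n$ and $\Phi_{n+1}$ lie in $G_{n+1}\subset G_n$. The excision property and the homotopy invariance of Brouwer's degree give
\[
\deg(\Phi_{n+1},G_{n+1},0)=\deg(\Phi_{n+1},G_n,0)=\deg(\Phi_n,G_n,0).
\]
Since $\Phi_{-1}$ is the identity, all these degrees equal $1$. So $\Phi_n$ has a zero $\pp_n\in G_n$. A cluster point $\pp$ of $(\pp_n)$ belongs to every $\overline{G_n}$. By continuity, the corresponding solution satisfies the estimates of Lemmas~\ref{L41} and~\ref{L42} for all $k$.

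By \eqref{e1} and \eqref{b1}, $u(t)\to u_\infty$. On $I_k$, for large $k$, $\mathsf m_j$ is comparable to $\la_{j,k}^{-2}$. The upper bound is part of Lemma~\ref{L41}, and the lower bound follows from $\eta^*_{j,k}\to0$. For supercritical $j$, \eqref{st2} gives $k^{-1}\ln\la_{j,k}\to-a_j\tau$. For critical $j$, we have $cT_k^{-1/p}\le\la_{j,k}\le T_k^{-\gamma}$. Returning to the original variables gives the stated rates.
\end{proof}

\section{Obstructions to concentration at critical mass}\label{s5}

\begin{proof}[Proof of Theorem~\ref{T3}]
We treat both parts at once and argue by contradiction. In case (a), assume that $u(t)\to u_\infty$. In case (b), assume that the solution is unbounded, and let $S=\{1\}$, with $x_1$ the centre of the disc and $M_1=8\pi$. By Lemma~\ref{L22}, $u$ and $v$ are bounded away from the points $x_j$. In case (b), that lemma applies because radial symmetry leaves little mass near any other point. We take disjoint charts at the $x_j$ and use the profile with $N=4$ in each of them. In both cases $H$ is bounded in $C^{1,1/3}(B_{3R})$, and
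\begin{equation}\label{c1}
\limsup_{t\to\infty}\mu_j(t)\le0,\qquad\sum_jM_j\mu_j(t)\le0 .
\end{equation}
Set $\Theta_j:=\ln\max(\chi_jJv)$ and $\Theta:=\sum M_j\Theta_j$. By \eqref{duh}, $v(s)\le e^{t-s}v(t)$ for $s\le t$. So \eqref{H} and \eqref{mos} give $\chi_ju\le C(1+e^{\Theta_j})$ for $t\ge1$. In case (a), each $\Theta_j$ tends to infinity. In case (b), $\Theta$ is not bounded from above.

\smallskip\noindent\emph{Step 1: intervals of growth with little dissipation.} Let $u_j:=\chi_jJu$. Minimizing $\mathcal E_0$ with respect to $w$ and decomposing $(\delta-\Delta)^{-1}u$ as in \eqref{H}, we obtain
\[
\mathcal E_0\ge\sum_j\frac1{\omega_j}\Big(\int u_j\ln u_j+\frac1{4\pi}\iint u_j(x)u_j(x')\ln|x-x'|\Big)-C .
\]
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that
\[
\int\varphi\ln\varphi+\frac2m\iint\varphi(x)\varphi(x')\ln|x-x'|\ge-m(1+\ln\pi-\ln m)
\]
for bounded, compactly supported $\varphi\ge0$ with mass $m$. Since $u_j$ has mass $8\pi(1+\mu_j)$, we get $\mathcal E_0\ge-\sum_j\omega_j^{-1}\mu_j\int u_j\ln u_j-C$.

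For large integers $n$, let $s_n^*$ be the first time after $1$ at which $\Theta=n$, and let $s_n$ be the last time before $s_n^*$ at which $\Theta=n-1$. By \eqref{lia} and \eqref{c1}, $\int_0^{s_n^*}\cD=o(n)$. The intervals $(s_n,s_n^*)$ are disjoint. Hence, along a subsequence,
\begin{equation}\label{c2}
\int_{s_n}^{s_n^*}\cD\to0,\qquad n-1=\Theta(s_n)\le\Theta\le\Theta(s_n^*)=n\ \text{ on }[s_n,s_n^*].
\end{equation}
Each $\Theta_j$ tends to infinity uniformly on these intervals.

\smallskip\noindent\emph{Step 2: the solution is close to the profiles.} Let $t_n'\in[s_n,s_n^*]$. We apply Lemma~\ref{L21} at time $t_n'$ in the $j$th chart, with $\xi_n$ a maximum point of $\chi Jv(t_n')$ and $\la_n^{-2}=e^{\Theta_j(t_n')}$. Then $V_n(t)\le e^{-t}$ and $V_n(0,0)=1$. The norm $\|\nabla\partial_tw\|_2$ is scale invariant. So, by \eqref{c2}, the limit is stationary, with $U=V\le1$, on the limit of the intervals $[s_n-t_n',0]$. For bounded $L\le t_n'-s_n$ we thus have
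\begin{equation}\label{c3}
V_n(0)=e^{-L}V_n(-L)+(1-e^{-L})V+o(1)\quad\text{locally uniformly}.
\end{equation}
Evaluating at $y=0$ gives $\Theta_j(t_n')\le\Theta_j(t_n'-L)+o(1)$ for every $j$. In view of \eqref{c2}, this has two consequences. First, $s_n^*-s_n\to\infty$. Second, $\Theta_j(t_n'-L)\le\Theta_j(t_n')+1+o(1)$, so that $V_n(-L)\le3$.

If $t_n'-s_n\to\infty$, then $L$ is arbitrary in \eqref{c3}, and $V_n(0)\to V$ locally uniformly. The limit is an integrable solution to $-\Delta\ln V=V$ with $\max V=V(0)=1$. By the classification in \cite{ChLi}, $V=(1+|y|^2/8)^{-2}$, which has mass $8\pi$. By \eqref{c1}, the convergence also holds in $L_1(\R^2)$. In a boundary chart, evenness then allows us to move the centre to the diameter. Moreover, $U_n$ converges weakly to $V$ and $|\partial_t\mu_j|\le C\sqrt{\cD}$. Hence $\mu_j(t_n')\to0$.

Choose $s_n'$ such that $s_n^*-s_n'\in\tau\mathbb N$ and $s_n'-s_n\to\infty$ so slowly that $\Theta(s_n')=n-1+o(1)$. We have shown that, uniformly on $[s_n',s_n^*]$, both $\mu_j=o(1)$ and $\|V-Q\|_1=o(1)$, for the scale $\la=\sqrt8e^{-\Theta_j/2}$ and some centre $\xi=o(1)$.

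\smallskip\noindent\emph{Step 3: the scales cannot shrink.} Start the recursion of Section~\ref{s34} at $t_0=s_n'$ with these parameters, and continue it up to $s_n^*$. Put $\mathsf D_k:=\int_{I_k}\cD$. We use Lemma~\ref{L33} with $\rho=5R/2$, so that the last term in \eqref{R} vanishes. Distinguishing whether or not $\eta\le1/|\ln\la|$, we see that $\iota\le C(\la^2|\ln\la|+\eta^2)$. Therefore, in each chart,
\begin{equation}\label{c4}
\int_{I_k}\|\cR\|_1\le C\big(\eta_k^{*2}+\mu_k^{*2}+\la_k^2|\ln\la_k|+\mathsf D_k\big).
\end{equation}
Two rescaled copies of $Q$ which are close in $L_1$ have close parameters. So, as long as $\eta_k$ is small, Step~2 gives $\la_k=o(1)$ and $\xi_k=o(1)$. By \eqref{st1}, \eqref{c4}, and induction, $\eta_k^*=o(1)$ uniformly in $k$. Consequently,
\begin{equation}\label{c5}
\Theta_j(t_k)=\ln8-2\ln\hat\la_{j,k}+o(1).
\end{equation}

We next estimate $\mu$. Let $Z_\la:=Z((x-\xi_k)/\la_k)$. Up to an additive constant, $\ell(g)$ equals $\frac3{8\pi}\int\chi Z_\la Jv$. Here $Jv=-\Delta w+J(\delta w+\nu\partial_tw)$, $\|\chi Z_\la\|_{W_2^1}\le C$, and $\|Z_\la\|_2\le C\la_k$. By \eqref{w3}, the increment of $\ell(g)$ over $I_k$ is therefore $O(\sqrt{\mathsf D_k}+\la_k)$. By \eqref{ell}, this increment equals
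\[
\int_{I_k}\ell(f)=\frac32\int_{I_k}\mu+O\Big(\la_k+\int_{I_k}\|\cR\|_1\Big).
\]
The oscillation of $\mu$ on $I_k$ is $O(\sqrt{\mathsf D_k})$. Hence $\mu_k^*\le C(\sqrt{\mathsf D_k}+\la_k+\eta_k^{*2})$. Now \eqref{st1} gives
\[
\eta_k^*\le C(\eta_k+\sqrt{\mathsf D_k}+\la_k),\qquad\eta_{k+1}\le\tfrac12\eta_k+C(\sqrt{\mathsf D_k}+\la_k).
\]
With \eqref{c2}, it follows that
\begin{equation}\label{c6}
\sum_k(\eta_k^{*2}+\mu_k^{*2})\le o(1)+C\sum_k\la_k^2 .
\end{equation}

Each $x_j$ is either an interior point or a boundary point with $\kappa(x_j)<0$. In both situations Lemma~\ref{L34} gives $\ell(P(h-\bar h))\le-c\la^2\ln^2\la+C\cD$. We multiply \eqref{st3} by $M_j$ and sum over $j$ and $k$. Using \eqref{c1}, \eqref{c2}, and \eqref{c4}--\eqref{c6}, we end up with
\[
\frac{\Theta(s_n')-\Theta(s_n^*)}2\ge\sum_{j,k}\la_{j,k}^2\big(c\ln^2\la_{j,k}-C|\ln\la_{j,k}|\big)-o(1)\ge-o(1).
\]
The left-hand side tends to $-1/2$, which is the desired contradiction.
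\end{proof}

\end{document}
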